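# Ext for diffeological vector spaces: Fréchet spaces, global dimension and injectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that diffeological vector spaces have enough projectives and that the resulting group $\operatorname{Ext}^1$ classifies extensions. We compare this group with the group of topological twisted sums when both arguments are Fréchet spaces. The comparison map is always injective. For separable quotients it is bijective under OCA + MA$_{\aleph_1}$, while under the continuum hypothesis it fails to be surjective in every nontrivial case. In particular, the vanishing of $\operatorname{Ext}^1(\prod_\omega\mathbb R,\mathbb R)$, and of $\operatorname{Ext}^1(\ell^2,\mathbb R)$, is independent of ZFC. We also prove in ZFC that the category has infinite global dimension and that its injectives are exactly the indiscrete spaces.

## 1. Introduction

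Let DVect be the category of real diffeological vector spaces and smooth linear maps. An *extension of $V$ by $W$* is an exact sequence
$$0\to W\to E\xrightarrow{\ \pi\ }V\to0 \tag{1}$$
in which the first map is an induction and $\pi$ is a subduction.

### Previous results

Wu [W] proved that DVect has enough projectives, defined $\operatorname{Ext}^n(V,W)$, and showed that $\operatorname{Ext}^1$ classifies extensions. He showed that the Borel sequence $0\to K\to C^\infty(\mathbb R)\to\prod_\omega\mathbb R\to0$ does not split, and that the indiscrete line $\mathbb R_{\rm ind}$ is injective but not projective. Christensen and Wu [CW] proved that smooth linear functionals separate the points of a projective space, and that finite-dimensional projectives are fine. They also gave further splitting and non-splitting results.

To my knowledge, these are the strongest earlier results on the questions treated here. They do not determine $\operatorname{Ext}^1$ between Fréchet spaces, the global dimension, or the injectives.

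### New results

Fréchet spaces are locally convex and carry their usual diffeology of $C^\infty$ maps. An *F-space* is a complete metrizable topological vector space, not necessarily locally convex.

For Fréchet spaces $V,W$, a *twisted sum* is an exact sequence (1) of F-spaces and continuous linear maps. Equivalence classes of twisted sums form a vector space $\operatorname{Ext}_{\rm top}(V,W)$ under Baer sum. We write CH for the continuum hypothesis, MA for Martin's axiom, and OCA for Todorcevic's open coloring axiom.

**Theorem A.** *For Fréchet spaces $V,W$ there is a natural linear map*
$$\kappa:\operatorname{Ext}_{\rm top}(V,W)\to\operatorname{Ext}^1(V,W)$$
*with the following properties.*

1. *It is injective.*
2. *Under* OCA + MA$_{\aleph_1}$, *it is an isomorphism for every separable $V$ and every $W$.*
3. *Under* CH, *its cokernel has dimension at least $2^{\aleph_1}$ for every infinite-dimensional separable $V$ and every $W\ne0$.*
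4. *In* ZFC, *it is not surjective for $V=\ell^2(\omega_1)$ and $W=\mathbb R$. Thus separability cannot be dropped from* (2).

Kalton [K] proved that $\operatorname{Ext}_{\rm top}(V,\mathbb R)=0$ for B-convex Banach spaces $V$. These include all Hilbert spaces and $\ell^p$ for $1<p<\infty$. Domański [D] proved that $\operatorname{Ext}_{\rm top}(V,W)=0$ for $V$ nuclear and $W$ Banach. Both CH and OCA + MA$_{\aleph_1}$ are consistent if ZFC is, so we obtain the following.

**Corollary.** *Let $V$ be $\ell^p$ with $1<p<\infty$, or an infinite-dimensional nuclear Fréchet space. Then $\operatorname{Ext}^1(V,\mathbb R)$ is zero under* OCA + MA$_{\aleph_1}$ *and nonzero under* CH. *In particular, for each of $V=\ell^2$, $\prod_\omega\mathbb R$, $C^\infty(\mathbb R)$, the statement "every extension of $V$ by $\mathbb R$ in* DVect *splits" is independent of* ZFC.

The other two theorems are proved in ZFC. They show that Wu's projective resolutions cannot in general be made finite, and that the dual of his theorem on enough projectives is false. Let $F(X)$ denote the free diffeological vector space on $X$, with basis $[x]$, $x\in X$.

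**Theorem B.** DVect *has infinite global dimension. Both $\mathbb R_{\rm ind}$ and the hyperplane $\operatorname{span}\{[t]:t\neq0\}$ of the projective space $F(\mathbb R)$ have infinite projective dimension.*

**Theorem C.** *A diffeological vector space is injective if and only if it is indiscrete. Hence only indiscrete spaces admit a linear induction into an injective space.*

### Sources of ideas

Using CH to build nontrivial coherent families, and forcing axioms to trivialize them, goes back to Mardešić–Prasolov [MP], Dow–Simon–Vaughan [DSV] and Todorcevic [T]. Related set-theoretic phenomena for condensed abelian groups and $p$-adic Banach spaces are due to Clausen–Scholze and Bergfalk–Lambie-Hanson; see [BL]. Non-locally convex twisted sums also play a role in condensed functional analysis [S]. Lemma 4.1 adapts the special curve lemma of [KM], and Section 8 uses a guessing argument in the style of Shelah's black box.

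## 2. Background

We use the following results of [W].

- Plots of $F(X)$ are locally finite sums $\sum a_i[f_i]$, with $a_i$ smooth functions and $f_i$ plots of $X$.
- Smooth maps from manifolds lift globally through linear subductions. Thus $F(M)$ is projective for a manifold $M$.
- There are enough projectives. Every projective is a retract of some $F(M)$, where $M$ is a disjoint union of open subsets of Euclidean spaces.
- The short five lemma and dimension shifting hold, and $\operatorname{Ext}^1$ classifies extensions. As usual, addition corresponds to Baer sum.

For a Fréchet space $X$ and a torus $\mathbb T^d$, the functional diffeology on $C^\infty(\mathbb T^d,X)$ is its usual Fréchet diffeology. This is the exponential law [KM].

A *$p$-seminorm*, $0<p\le1$, is an absolutely homogeneous nonnegative function with $|x+y|^p\le|x|^p+|y|^p$. An F-space is *pseudoconvex* if its topology is given by an increasing sequence of $p_k$-seminorms $|\cdot|_k$. For Fréchet spaces we take $p_k=1$.

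By the Aoki–Rolewicz theorem [KPR], the Minkowski functional of a balanced absorbing set $N$ with $N+N\subset4N$ is equivalent to a $p$-seminorm. We also use the standard fact that a metrizable topological vector space is complete if a closed subspace and the corresponding quotient are complete. "Neighborhood" in a topological vector space means neighborhood of zero.

We use two set-theoretic statements.

- **OCA** [T]. Let $X$ be separable metrizable and let $\mathcal K$ be an open set of unordered pairs of distinct points of $X$. Then either some uncountable subset of $X$ has all its pairs in $\mathcal K$, or $X$ is a countable union of sets having no pair in $\mathcal K$.
- **The slalom property.** Given at most $\aleph_1$ functions $\varphi_\xi$ from $\mathbb N$ to a countable set, there are sets $S(n)$ with $|S(n)|\le2^n$ such that, for each $\xi$, $\varphi_\xi(n)\in S(n)$ for all large $n$. This follows from MA$_{\aleph_1}$ by Bartoszyński's characterization of the additivity of measure [BJ, §2.3].

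## 3. Twisted sums as diffeological extensions

Given an exact sequence (1) of vector spaces and sets $G\subset E$, $U\subset V$, put $G_U=G\cap\pi^{-1}(U)$.

**Lemma 3.1.** *Let $G\subset E$ be balanced, and let $B\subset W$ and $U\subset V$ be absolutely convex. If*
$$G_U+G_U\subset G+2B, \tag{2}$$
*then $N=G_U+B$ is balanced and $N+N\subset4N$. Every twisted sum of Fréchet spaces is pseudoconvex.*

*Proof.* If $x,y\in G_U$ and $x+y=g+b$ as in (2), then $\pi g\in2U$, so $g/2\in G_U$. Hence $N+N\subset2G_U+4B\subset4N$.

Now let $O$ be a neighborhood in a twisted sum. Choose an absolutely convex neighborhood $B\subset W$ and a balanced neighborhood $G\subset E$ with $G+B\subset O$ and $(G-G)\cap W\subset B$. Choose a neighborhood $G'$ with $G'+G'\subset G$, and an absolutely convex neighborhood $U\subset\pi G'$. Then $G_U\subset G'+B$, which gives (2), and $N\subset O$. Apply the Aoki–Rolewicz theorem. ∎

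Let $X$ be a pseudoconvex F-space. A sequence $(x_n)_{n\ge1}$ is *fast* if $n^kx_n\to0$ for every $k$. Write $s$ for the space of fast real sequences. Every fast sequence factors as
$$x_n=t_ny_n,\qquad t_n>0,\quad (t_n)\in s,\quad (y_n)\text{ fast}. \tag{3}$$
Indeed, take $t_n=n^{-k(n)}$, where $k(n)\to\infty$ so slowly that $n^{2k(n)}|x_n|_{k(n)}\le1$ for large $n$.

Call a sequence of smooth real functions $(\phi_n)$ *tempered* if, on each compact set, each derivative grows at most polynomially in $n$. We fix two kinds of examples.

- $(\chi_n)$ is the real Fourier basis of $\mathbb T^d$, ordered by increasing frequency.
- $\beta_n,\gamma_n:\mathbb R\to[0,1]$ are rescaled bump functions supported in $(\frac1{n+1},\frac1n)$, with $\beta_n=1$ on $\operatorname{supp}\gamma_n$ and $\gamma_n(\tau_n)=1$ for some point $\tau_n$.

Declare the plots of $X$ to be the maps locally of the form
$$\sum_n\phi_nx_n,\qquad(\phi_n)\text{ tempered},\quad(x_n)\text{ fast}.$$
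These series converge locally uniformly, so plots are continuous. They form a vector space diffeology. For a Fréchet space it is the usual one: the series converge with all derivatives, and conversely a smooth map can be cut off and expanded in a Fourier series.

Every fast sequence occurs as $x_n=c(\tau_n)$ for a plot $c$ with $c(0)=0$, namely
$$c=\sum_n\gamma_nx_n. \tag{4}$$

**Lemma 3.2.** *A linear map between pseudoconvex F-spaces is smooth if and only if it is continuous. Every twisted sum of Fréchet spaces is an extension in* DVect.

*Proof.* Continuous linear maps are clearly smooth. If $T$ is discontinuous, there is a sequence $x_n\to0$ such that $Tx_n$ stays outside some neighborhood. A subsequence is fast, and (4) shows that $T$ is not smooth.

Consider a twisted sum (1). Since $\pi$ is open, null sequences lift to null sequences. By (3), fast sequences therefore lift to fast sequences. So $\pi$ is a subduction.

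Let $q$ be a plot of $E$ with values in $W$. We must show that it is a plot of $W$. After a cutoff and (3), we may assume that $q=\sum_m\psi_my_m$ on $\mathbb T^d$, with $(\psi_m)$ bounded in $C^\infty(\mathbb T^d)$ and $(y_m)$ fast. Write $\psi_m=\sum_nc_{mn}\chi_n$. Then $|c_{mn}|\le C_kn^{-k}$ for every $k$, uniformly in $m$.

Put $z_n=\sum_mc_{mn}y_m$. For each continuous $p$-seminorm,
$$|z_n|^p\le C_k^p\,n^{-kp}\sum_m|y_m|^p .$$
So $(z_n)$ is fast, and the same estimate justifies rearranging to get $q=\sum\chi_nz_n$. Since $\sum\chi_n\pi z_n=0$, uniqueness of Fourier coefficients in $V$ gives $z_n\in W$. Thus $q$ is a plot of $W$. ∎

**Proof of Theorem A(1).** Lemma 3.2 defines $\kappa$. The construction preserves finite products and morphisms of short exact sequences. It therefore preserves pullbacks and pushouts of extensions, so $\kappa$ is natural and linear. A smooth linear splitting is continuous, so $\kappa$ is injective. ∎

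For example, Ribe's twisted sum [R] gives $\operatorname{Ext}^1(\ell^1,\mathbb R)\ne0$ in ZFC.

## 4. Extensions are determined by sequences

We now study an arbitrary extension of Fréchet spaces in DVect. Its middle term has no given vector topology, so we need a diffeological replacement for fast sequences.

A subset of a diffeological vector space $E$ is *small* if it lies in $q(K)$ for some plot $q$ and some compact subset $K$ of its domain. Small sets are preserved by sums, by multiplication by bounded sets of scalars, and hence by finite unions. They are also preserved by smooth maps and finite products. If $E\to V$ is a linear subduction, every small subset of $V$ lies in the image of a small subset of $E$: cover $K$ by finitely many compact sets near which $q$ lifts.

A sequence in $E$ is *rapid* if it has the form $(t_nx_n)$ with $(t_n)\in s$ and $\{x_n\}$ small. Rapid sequences form a vector space $s(E)$; to add $t_nx_n$ and $t'_nx'_n$, factor out $|t_n|+|t'_n|$. This space is closed under subsequences and under multiplication by polynomially bounded scalar sequences. Smooth linear maps preserve rapid sequences, and rapid sequences lift through linear subductions.

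In a pseudoconvex F-space, rapid and fast mean the same thing. This follows from (3), (4) and the boundedness of small sets.

**Lemma 4.1.** *Let $W\subset E$ be a linear induction with $W$ Fréchet. If $S\subset E$ is small, then $S\cap W$ is bounded in $W$.*

*Proof.* Otherwise there are a continuous seminorm on $W$, a plot $q$ of $E$, and points $u_n$ in a compact subset of its domain, with $w_n=q(u_n)\in W$ and $|w_n|\ge2^n$. Passing to a subsequence, assume $|u_n-u|\le\delta2^{-n}$, where the $\delta$-ball about $u$ lies in the domain. Then
$$t\longmapsto\Big(\sum_n2^{-n}\gamma_n(t)\Big)\;q\Big(u+\sum_n\beta_n(t)(u_n-u)\Big)$$
is a plot of $E$ with values in $W$. It is therefore continuous into $W$. But it vanishes at $0$ and equals $2^{-n}w_n$ at $\tau_n$, a contradiction. ∎

Factoring out $|t_n|+|t_n'|$ gives the following consequence.

> $(*)$ If $w_n=t_nx_n+t'_nx'_n\in W$, with $t_n,t'_n\to0$ and $\{x_n\},\{x'_n\}$ small in $E$, then $w_n\to0$ in $W$.

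Call $E$ a *Fréchet extension* if it is the middle term of an extension (1) in DVect with $V,W$ Fréchet. By Lemma 4.1, the sequence
$$0\to s(W)\to s(E)\to s(V)\to0$$
is then exact.

The operator $\Delta(x_n)=(x_n-x_{n+1})$ is bijective on $s(W)$ and $s(V)$, with inverse given by tail sums. By the five lemma it is bijective on $s(E)$. For $(e_n)\in s(E)$, define $\Sigma(e_n)\in E$ to be the first term of $\Delta^{-1}(e_n)$. In a Fréchet space this is the usual sum. Any linear map between Fréchet extensions that preserves rapid sequences commutes with $\Delta$, and hence with $\Sigma$.

**Proposition 4.2.** *Let $E$ be a Fréchet extension. The smooth maps $\mathbb T^d\to E$ are exactly the maps*
$$u\mapsto\Sigma(\chi_n(u)e_n),\qquad(e_n)\in s(E).$$
*Consequently, a linear map between Fréchet extensions is smooth if it preserves rapid sequences.*

*Proof.* Smooth maps from manifolds lift through $\pi$, so
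$$0\to C^\infty(\mathbb T^d,W)\to C^\infty(\mathbb T^d,E)\to C^\infty(\mathbb T^d,V)\to0$$
is an extension. Thus $C^\infty(\mathbb T^d,E)$ is itself a Fréchet extension.

Write $e_n=t_nx_n$ with $t_n\ge0$, $(t_n)\in s$ and $\{x_n\}$ small. The sequence $(\sqrt{t_n}\chi_n)$ is fast in $C^\infty(\mathbb T^d)$, so its range is small. Multiplication $C^\infty(\mathbb T^d)\times E\to C^\infty(\mathbb T^d,E)$ is smooth. Hence
$$\chi_ne_n=\sqrt{t_n}\cdot(\sqrt{t_n}\chi_n)x_n$$
is a rapid sequence in $C^\infty(\mathbb T^d,E)$. Its sum is a smooth map, whose value at $u$ is $\Sigma(\chi_n(u)e_n)$ because evaluation commutes with $\Sigma$.

Conversely, let $q:\mathbb T^d\to E$ be smooth. Lift the Fourier coefficients of $\pi q$ to a rapid sequence $(e_n)$. Then $q-\Sigma(\chi_ne_n)$ is a smooth map into $W$. Adding its Fourier coefficients to $(e_n)$ gives the required expression for $q$.

The last assertion follows because, by a cutoff, every plot agrees locally with a smooth map on a torus. ∎

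## 5. Proof of Theorem A(2)

Assume OCA + MA$_{\aleph_1}$. Fix an extension (1) of Fréchet spaces in DVect, with $V\neq0$ separable. We will construct a topology on $E$.

For a function on a countable set, "tends to zero" refers to the cofinite filter, and is vacuous if the set is finite. We write $A\subset^*C$ if $A\setminus C$ is finite.

### 5.1. Uniformization

Choose a countable dense set $D\subset V$ with $0\notin D$. For $A\subset D$ put
$$\mu_k(A)=\sum_{a\in A}|a|_k^{1/k},\qquad\mathcal I=\{A\subset D:\mu_k(A)<\infty\text{ for all }k\}.$$

The range of a fast sequence in $D$ belongs to $\mathcal I$. Conversely, each infinite $A\in\mathcal I$ has a fast enumeration without repetitions. To see this, choose $c_k>0$ with $\sum c_k\mu_k(A)<\infty$, and enumerate $A$ in decreasing order of $\sum_kc_k|a|_k^{1/k}$. Then $|a_n|_k=O(n^{-k})$ for all $k$, and the seminorms increase with $k$.

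**Lemma 5.1.** *For any family of at most $\aleph_1$ sets $A\in\mathcal I$, there is $C\in\mathcal I$ with $A\subset^*C$ for all of them.*

*Proof.* Up to a finite set, each $A$ is a union of finite sets $\varphi_A(n)$, $n\geq1$, with $\mu_k(\varphi_A(n))\le4^{-n}$ for $k\le n$. Apply the slalom property to the functions $\varphi_A$. Discard from $S(n)$ everything except finite subsets of $D$ satisfying these inequalities. Let $C$ be the union of all members of all the $S(n)$. For $n\ge k$, the members of $S(n)$ contribute at most $2^{-n}$ to $\mu_k(C)$. So $C\in\mathcal I$. ∎

**Lemma 5.2.** *Let $\|\cdot\|$ be a seminorm on $W$. Suppose that functions $f_A:A\to W$, for $A\in\mathcal I$, satisfy $\|f_A-f_{A'}\|\to0$ on $A\cap A'$ for all $A,A'$. Then there is $f:D\to W$ such that, for every $A\in\mathcal I$, we have $\|f-f_A\|\le\frac14$ at all but finitely many points of $A$.*

*Proof.* We first find a nonempty countable $Y\subset W$ with $\operatorname{dist}(f_A(a),Y)\to0$ on every $A$.

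Suppose there is none. Recursively choose $A_\alpha$, $\alpha<\omega_1$, such that $\operatorname{dist}(f_{A_\alpha}(a),Y_\alpha)\not\to0$, where $Y_\alpha=\{0\}\cup\bigcup_{\beta<\alpha}f_{A_\beta}(A_\beta)$. Let $C\in\mathcal I$ almost contain all the $A_\alpha$. For each $a\in C$, the nonincreasing function $\alpha\mapsto\operatorname{dist}(f_C(a),Y_\alpha)$ on $\omega_1$ is eventually constant. Choose $\alpha$ after all these functions have stabilized. On $A_\alpha\cap C$,
$$\operatorname{dist}(f_{A_\alpha},Y_\alpha)\le\|f_{A_\alpha}-f_C\|+\operatorname{dist}(f_C,Y_{\alpha+1})\le2\|f_{A_\alpha}-f_C\|\to0,$$
a contradiction.

Changing each $f_A$ by a function whose seminorm tends to zero, we may now assume that all $f_A$ take values in $Y$. Extend $f_A$ to $D$ by a new value $*$. This embeds $\mathcal I$ in the separable metrizable space $(Y\sqcup\{*\})^D$, where the factors are discrete. Put $\{A,A'\}\in\mathcal K$ if $\|f_A(a)-f_{A'}(a)\|>\frac18$ for some $a\in A\cap A'$. The set $\mathcal K$ is open.

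Let $H\subset\mathcal I$ have size $\aleph_1$, and let $C\in\mathcal I$ almost contain its members. Each $A\in H$ has a finite subset $Z_A$ such that $A\setminus Z_A\subset C$ and $\|f_A-f_C\|\le\frac1{16}$ on $A\setminus Z_A$. There are only countably many finite functions $f_A|Z_A$, so two distinct members of $H$ give the same one. This pair is not in $\mathcal K$.

By OCA, $\mathcal I=\bigcup_nX_n$, where no $X_n$ contains a pair in $\mathcal K$. Some $X_n$ is cofinal for $\subset^*$. Otherwise, choose for each $n$ a set not almost contained in any member of $X_n$, and apply Lemma 5.1 to these sets.

Fix a cofinal $X_n$. For $a\in D$, put $f(a)=f_A(a)$ for some $A\in X_n$ containing $a$, and $f(a)=0$ if there is none. Then $\|f-f_A\|\le\frac18$ on every $A\in X_n$. Cofinality and the hypothesis give the conclusion. ∎

### 5.2. Constructing neighborhoods

Call $G\subset E$ a *trap* if every rapid sequence lies eventually in $G$. Finite intersections and nonzero multiples of traps are traps. So is the balanced core $\{x:[-1,1]x\subset G\}$ of a trap. Balanced traps are absorbing. In a Fréchet space, the traps are exactly the neighborhoods.

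Fix a continuous seminorm $\|\cdot\|$ on $W$, with closed unit ball $B$.

**Lemma 5.3.** *There is a balanced trap $G\subset E$ with $(G-G)\cap W\subset B$.*

*Proof.* We first work in $E_0=\pi^{-1}(D)$. For each infinite $A\in\mathcal I$, lift a fast enumeration of $A$ to a rapid sequence. This gives a section $\sigma_A:A\to E$ of $\pi$. For finite $A$, take any section. By $(*)$, $\sigma_A-\sigma_{A'}\to0$ in $W$ on $A\cap A'$.

Choose an algebraic linear retraction $r:E\to W$, and apply Lemma 5.2 to $f_A=r\sigma_A$. Put
$$G_0=\{e\in E_0:\|r(e)-f(\pi e)\|\le\tfrac12\}.$$
Then $(G_0-G_0)\cap W\subset B$.

Every rapid sequence $(e_n)$ in $E_0$ lies eventually in $G_0$. Indeed, $A=\{\pi e_n\}$ belongs to $\mathcal I$, and each value is taken only finitely often because $0\notin D$. By $(*)$, $r(e_n)-f_A(\pi e_n)=e_n-\sigma_A(\pi e_n)\to0$, and the claim follows from the choice of $f$.

Now let $G$ be the set of $e\in E$ with the following property: whenever $(z_j)$ is rapid and all $e+z_j$ lie in $E_0$, they lie eventually in $G_0$.

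For every $e$ such sequences $(z_j)$ exist, since $D$ is dense and fast sequences lift. If $e,e'\in G$ and $\pi e=\pi e'$, the same sequence serves for both, so $e-e'\in G_0-G_0$. Thus $(G-G)\cap W\subset B$.

Suppose $G$ is not a trap. Then there is a rapid sequence $(x_k)$ outside $G$. For each $k$ there is, after passing to a subsequence, a rapid sequence $(z_{kj})_j$ such that
$$x_k+z_{kj}\in E_0\setminus G_0,\qquad|\pi z_{kj}|_{k+j}\le2^{-k-j}\qquad\text{for all }j.$$
The family $(\pi z_{kj})$, enumerated by increasing $k+j$, is fast. Lift it to a rapid sequence $(z'_{kj})$ with the same enumeration.

For fixed $k$, the sequence $(z_{kj}-z'_{kj})_j$ is rapid and lies in $W$, so it tends to zero there. We can therefore choose increasing $j(k)$ such that $(z_{k,j(k)}-z'_{k,j(k)})_k$ is fast in $W$. The sequence $(z'_{k,j(k)})_k$ is a subsequence of a rapid sequence. Hence $(x_k+z_{k,j(k)})_k$ is a rapid sequence in $E_0\setminus G_0$, which is impossible.

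So $G$ is a trap. Replace it by its balanced core. ∎

**Lemma 5.4.** *For this $G$, inclusion* (2) *holds for all sufficiently small neighborhoods $U\subset V$.*

*Proof.* Otherwise there are $x_n,y_n\in G$ with $(\pi x_n)$ and $(\pi y_n)$ fast and $x_n+y_n\notin G+2B$. Choose rapid lifts $x'_n,y'_n$ of $\pi x_n,\pi y_n$. For large $n$, the vectors $x'_n$, $y'_n$ and $x'_n+y'_n$ lie in $G$. Then $x_n-x'_n$ and $y_n-y'_n$ lie in $B$. So $x_n+y_n\in G+2B$, a contradiction. ∎

### 5.3. End of the proof

For small absolutely convex $U$, Lemma 3.1 shows that $N=G_U+B$ is a balanced trap with
$$N+N\subset4N,\qquad N\cap W\subset2B,\qquad\pi N\subset U. \tag{5}$$

Construct such sets $N_k$, with the corresponding $B_k$ and $U_k$ running through neighborhood bases of $W$ and $V$. The sets $\epsilon(N_1\cap\dots\cap N_k)$ form a neighborhood base for a vector topology $\tau$ on $E$.

Every $\tau$-neighborhood $O$ is a trap. Hence $O\cap W$ is a neighborhood in $W$. Since rapid sequences lift, $\pi O$ is a neighborhood in $V$. Together with (5), this shows that $\tau$ induces the given topology on $W$ and that $\pi$ is continuous and open. It also follows from (5) that $\tau$ is Hausdorff, and thus metrizable. Since $W$ and $V$ are complete, $E_\tau$ is a twisted sum.

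If $(e_n)$ is rapid in $E$, then so is $(n^ke_n)$ for every $k$, and therefore $(e_n)$ is fast in $E_\tau$. By Lemma 3.2 and Proposition 4.2, the identity $E\to E_\tau$ is smooth. By the short five lemma it is an equivalence of extensions. So $\kappa$ is surjective. ∎

## 6. Extensions that are not twisted sums

### Proof of Theorem A(3)

Assume CH. Every nonzero Fréchet space has $\mathbb R$ as a topological direct summand. By naturality we may therefore take $W=\mathbb R$. Fix a countable dense set $D\subset V\setminus\{0\}$.

A *disk* is a nonempty compact absolutely convex subset of $V$. Every compact set lies in a disk, and any countably many disks are absorbed by a single disk.

For a disk $K$, let $\mathcal A(K)$ be the space of linear functionals on $V$ whose restriction to $K$ is a uniform limit of continuous linear functionals. Its members are continuous on every multiple of $K$. If $K'$ absorbs $K$, then $\mathcal A(K')\subset\mathcal A(K)$.

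A *$K$-plot* is a map $q=\sum\phi_nt_nx_n$ with $(\phi_n)$ tempered, $(t_n)\in s$ and $x_n\in K$. By (3), every plot of $V$ is locally a $K$-plot for some $K$. At each point, the partial sums and their limit lie in a multiple of $K$. So for $g\in\mathcal A(K)$ we have $gq=\sum\phi_nt_ng(x_n)$, which is smooth.

**Step 1.** *For every disk $K$ there are $g\in\mathcal A(K)$ and $d_n\in D$ with $2^nd_n\to0$ and $|g(d_n)|\ge\frac12$.*

Given $d_1,\dots,d_{n-1}$, let $L$ be a disk containing $K$ and these points. Since $V$ is infinite-dimensional, $2^nL$ is nowhere dense. Choose $d_n\in D\setminus2^nL$ with $|d_n|_n<4^{-n}$. By Hahn–Banach there is a continuous functional $\ell_n$ with $|\ell_n|\le2^{-n}$ on $L$ and $|\ell_n(d_n)|>1$. Choose its sign so that $|\sum_{m\le n}\ell_m(d_n)|\ge1$.

The series $\sum\ell_n$ converges uniformly on $K$ and converges at every $d_m$. Extend its sum from the span of $K\cup\{d_m\}$ to a linear functional $g$ on $V$. Then $|g(d_n)|\ge1-2^{-n}$.

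**Step 2: extensions from coherent families.** Under CH there are $\aleph_1$ disks. Using Step 1, recursively choose disks $K_\alpha$, $\alpha<\omega_1$, with the following properties.

- Each $K_\alpha$ absorbs its predecessors.
- Every disk is absorbed by some $K_\alpha$.
- There are $g_\alpha\in\mathcal A(K_\alpha)$ and $d_n^\alpha\in D\cap2^{-n}K_{\alpha+1}$ with $|g_\alpha(d_n^\alpha)|\ge\frac12$ for all $n$.

A family $f=(f_\alpha)_{\alpha<\omega_1}$ of linear functionals on $V$ is *coherent* if $f_\beta-f_\alpha\in\mathcal A(K_\alpha)$ whenever $\alpha\le\beta$. Let $E_f$ be $\mathbb R\oplus V$, with plots the maps locally of the form
$$(w+f_\alpha q,\ q),\qquad w\text{ smooth},\quad q\text{ a }K_\alpha\text{-plot}.$$
By coherence, $\alpha$ can always be increased in such an expression. So this is a vector space diffeology. The projection to $V$ is a subduction, and taking $q=0$ shows that $\mathbb R\to E_f$ is an induction. The map $f\mapsto[E_f]$ is linear, since adding first coordinates over the same point of $V$ realizes the Baer sum.

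Suppose $[E_f]\in\operatorname{im}\kappa$, so that the diffeology of $E_f$ comes from a twisted sum topology. Since the projection is open, there is a function $h:D\to\mathbb R$ such that $(h(d),d)\to0$ as $d\to0$. Take the $K_{\alpha+1}$-plot $q=\sum\gamma_nd_n^\alpha$. The plot $(f_{\alpha+1}q,q)$ is continuous, so $(f_{\alpha+1}(d_n^\alpha),d_n^\alpha)\to0$. Therefore
$$f_{\alpha+1}(d_n^\alpha)-h(d_n^\alpha)\to0\qquad\text{for every }\alpha<\omega_1. \tag{6}$$

**Step 3: a tree of coherent families.** For binary sequences $b$ of countable ordinal length, we construct linear functionals $f_b$ such that
$$f_b-f_{b|\alpha}\in\mathcal A(K_\alpha)\quad\text{for all }\alpha\le\operatorname{length}(b).$$
Put $f_\emptyset=0$. If $b$ has length $\alpha$, put $f_{b^\frown i}=f_b+ig_\alpha$ for $i=0,1$.

Let $b$ have limit length $\lambda$. Choose $\alpha_n\uparrow\lambda$, put $u_n=f_{b|\alpha_n}$, and rescale the disks $K_{\alpha_n}$ to an increasing sequence $L_n$. Choose continuous functionals $\ell_n$ with
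$$|u_{n+1}-u_n-\ell_n|\le2^{-n}\quad\text{on }L_n.$$
Then $u_n-\sum_{j<n}\ell_j$ converges uniformly on every $L_m$. Extend its limit from the span of $\bigcup L_m$ to a linear functional $f_b$ on $V$. The space $\mathcal A(L_m)$ is closed under uniform convergence on $L_m$, so $f_b-u_m\in\mathcal A(L_m)$ for every $m$. This gives the required property.

Each branch $b\in\{0,1\}^{\omega_1}$ now gives a coherent family $f^b=(f_{b|\alpha})_\alpha$. Fix a branch $b_0$. To every $b$ with $[E_{f^b}]-[E_{f^{b_0}}]\in\operatorname{im}\kappa$, assign a function $h_b$ satisfying (6) for $f^b-f^{b_0}$.

If $b$ and $b'$ first differ at $\alpha$, then $f^b_{\alpha+1}-f^{b'}_{\alpha+1}=\pm g_\alpha$. Since $|g_\alpha(d_n^\alpha)|\ge\frac12$, it follows that $h_b\ne h_{b'}$.

There are only $\aleph_1$ functions $D\to\mathbb R$. So at most $\aleph_1$ branches give any one element of the cokernel. The cokernel therefore has at least $2^{\aleph_1}>|\mathbb R|$ elements, and hence dimension at least $2^{\aleph_1}$. ∎

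### Proof of Theorem A(4)

In ZFC there are injections $\rho_\alpha:\alpha\to\mathbb N$, for $\alpha<\omega_1$, such that $c_{\alpha\beta}=\rho_\beta|\alpha-\rho_\alpha$ is finitely supported whenever $\alpha\le\beta$. This is the standard construction of an Aronszajn tree [Ku, Ch. II, §5].

Let $E$ be the direct limit of the spaces $E_\alpha=\mathbb R\times\ell^2(\alpha)$ along the smooth linear injections
$$(t,v)\mapsto(t+\langle c_{\alpha\beta},v\rangle,\ v).$$
Its plots are the maps that come locally from a plot of some $E_\alpha$. Every plot of $\ell^2(\omega_1)$ has separable range, and so is a plot of some $\ell^2(\alpha)$. Hence $E$ is an extension of $\ell^2(\omega_1)$ by $\mathbb R$.

A smooth linear retraction $E\to\mathbb R$ would restrict on $E_\alpha$ to $(t,v)\mapsto t-\langle l_\alpha,v\rangle$, with $l_\alpha\in\ell^2(\alpha)$. Compatibility says that the functions $\rho_\alpha-l_\alpha$ are restrictions of one function $h:\omega_1\to\mathbb R$. This function is bounded on some countably infinite set $A$, and $A\subset\alpha$ for some $\alpha<\omega_1$. Then the injection $\rho_\alpha=h+l_\alpha$ is bounded on $A$, which is impossible.

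So $E$ does not split, whereas $\operatorname{Ext}_{\rm top}(\ell^2(\omega_1),\mathbb R)=0$ by [K]. ∎

## 7. Proof of Theorem B

Fix $n\ge1$. Put $R=\mathbb R[x_1,\dots,x_n]$, and regard $\mathbb R$ as an $R$-module by evaluation at $0$. Let $\Phi(V)$ be the $R$-module of germs at $0\in\mathbb R^n$ of plots of $V$. The functor $\Phi$ takes extensions to short exact sequences.

Write $\mathcal O=\Phi(\mathbb R)$. By Hadamard's lemma, $x_1,\dots,x_n$ is a regular sequence on $\mathcal O$. So $\operatorname{Tor}_i^R(\mathcal O,\mathbb R)=0$ for $i>0$.

**Lemma 7.1.** *If $P$ is projective, then $\operatorname{Tor}^R_i(\Phi P,\mathbb R)=0$ for $i>0$.*

*Proof.* We may assume $P=F(M)$, with $M$ a disjoint union of open subsets of Euclidean spaces. Then $\Phi P$ is the directed union of the images of the maps
$$\mathcal O^k\to\Phi P,\qquad(a_i)\mapsto\sum a_i[f_i],$$
where $f_1,\dots,f_k$ are plots of $M$ defined near $0$. Tor commutes with directed unions, so it suffices to treat one such image. Let $J$ be the kernel of the map.

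The subspace $L(u)=\{c\in\mathbb R^k:\sum c_i[f_i(u)]=0\}$ depends only on which of the points $f_i(u)$ coincide. It takes finitely many values $L_j$, and is locally constant away from the boundaries of the closed sets $\{f_i=f_{i'}\}$. So the interiors $\Omega_j$ of the sets $\{u:L(u)=L_j\}$ have dense union. Shrinking the domain and discarding empty sets, assume $0\in\overline{\Omega_j}$ for every $j$.

A germ $a$ belongs to $J$ if and only if, near $0$, it maps each $\Omega_j$ into $L_j$. Necessity is clear. For sufficiency, let $\psi\in C^\infty(M)$. The continuous function $\sum a_i\cdot(\psi\circ f_i)$ vanishes on a dense subset of a fixed neighborhood of $0$, hence on all of it. Since smooth functions separate finite sets of points of $M$, we get $\sum a_i[f_i]=0$.

Put $L=\bigcap L_j$ and choose a complement $L'$ in $\mathbb R^k$. Then
$$J=(\mathcal O\otimes L)\oplus J',\qquad J'=J\cap(\mathcal O\otimes L').$$
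Let $a\in J'$. Each derivative of $a$, including $a$ itself, maps $\Omega_j$ into $L_j$ near $0$. Its value at $0$ therefore lies in $L\cap L'=0$. So $a$ is flat at $0$. Hence $a/|x|^2$ extends smoothly by zero, and it lies in $J'$ by the criterion above.

Thus $|x|^2\in R$ acts bijectively on $J'$ and as zero on $\mathbb R$. It follows that $\operatorname{Tor}_i^R(J',\mathbb R)=0$ for all $i\ge0$. The image is $(\mathcal O\otimes L')/J'$, so the long exact sequence finishes the proof. ∎

If $V$ has a projective resolution of length less than $n$, then Lemma 7.1 and dimension shifting give $\operatorname{Tor}^R_n(\Phi V,\mathbb R)=0$. On the other hand, the Koszul resolution of $\mathbb R$ gives
$$\operatorname{Tor}_n^R(\Phi V,\mathbb R)\cong\{q\in\Phi V:x_1q=\dots=x_nq=0\}.$$

Suppose $V$ has a plot $c:\mathbb R\to V$ that is nonzero exactly at $0$. Then $x\mapsto c(|x|^2)$ is a nonzero element of this group for every $n$. So $V$ has infinite projective dimension, and $\operatorname{Ext}^n(V,-)\ne0$ for every $n$.

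This applies to $\mathbb R_{\rm ind}$. It also applies to $F(\mathbb R)/H$, where $H=\operatorname{span}\{[t]:t\ne0\}$, using $c(t)=[t]+H$. Since $F(\mathbb R)$ is projective, a finite projective resolution of $H$ would give one of $F(\mathbb R)/H$. So $H$ has infinite projective dimension too. ∎

## 8. Proof of Theorem C

A space $I$ is *injective* if smooth linear maps into $I$ extend along linear inductions. Indiscrete spaces are injective, because any linear extension is smooth.

Conversely, let $I$ be injective. Then every linear induction $I\to E$ has a smooth linear retraction. Let $I_0$ be the set of $v\in I$ for which the subspace $\mathbb Rv$ is indiscrete. This is a linear subspace, and all its finite-dimensional subspaces are indiscrete.

**Step 1: $I_0$ is indiscrete.** Otherwise choose a non-indiscrete subspace $Y\subset I_0$ of least dimension $\mu$. The cardinal $\mu$ is infinite. Let $(v_\alpha)_{\alpha<\mu}$ be a basis of $Y$.

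Choose a set $\Lambda$ with $|\Lambda|>|I|$, and let $\Pi$ be the set of ordered pairs of distinct elements of $\Lambda$. Let $X$ be the vector space with basis the symbols $[c,\xi]$, where $c$ is a sequence in $\Pi$ of length less than $\mu$ and $\xi\in\Lambda$. For $b=((\xi_\alpha,\eta_\alpha))_{\alpha<\mu}\in\Pi^\mu$, define a linear map
$$j_b:Y\to X,\qquad j_b(v_\alpha)=[b|\alpha,\xi_\alpha]-[b|\alpha,\eta_\alpha].$$

Give $E=I\oplus X$ the vector space diffeology whose plots are locally of the form
$$\Big(p+\sum_{i=1}^my_i,\ \ q+\sum_{i=1}^mj_{b_i}y_i\Big).$$
Here $p$ is a plot of $I$, $q$ is a $C^\infty$ map into a finite-dimensional subspace of $X$, the $b_i$ are distinct, and the $y_i$ are arbitrary functions into $Y$.

We claim that $I\to E$ is an induction. Suppose the second coordinate vanishes. Choose $\alpha_0<\mu$ such that the sequences $b_i|\alpha_0$ are distinct and every symbol $[c,\xi]$ occurring in $q$ has $\operatorname{length}(c)<\alpha_0$. For $\alpha\ge\alpha_0$, the two symbols in $j_{b_i}(v_\alpha)$ occur nowhere else in the second coordinate. So the $v_\alpha$-coordinate of $y_i$ vanishes. Thus each $y_i$ takes values in $\operatorname{span}\{v_\alpha:\alpha<\alpha_0\}$, which is indiscrete by minimality of $\mu$. The first coordinate is therefore a plot of $I$, as claimed.

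Let $r:E\to I$ be a smooth linear retraction. Since $|\Lambda|>|I|$, we can construct $b$ recursively so that
$$r(0,[b|\alpha,\xi_\alpha])=r(0,[b|\alpha,\eta_\alpha])\quad\text{for all }\alpha<\mu.$$
Then every function $y$ from an open subset of a Euclidean space into $Y$ satisfies $y=r(y,j_by)$, and so is a plot. This contradicts the choice of $Y$.

**Step 2: $I$ is indiscrete.** Let $f:\Omega\to I$ be any function on an open subset of a Euclidean space. Let $\bar f:F(\Omega)\to I$ be its algebraic linear extension. Give $E=I\oplus F(\Omega)$ the vector space diffeology whose plots are locally of the form
$$(p+\bar fq,\ q+y).$$
Here $p$ is a plot of $I$, $q$ is a plot of $F(\Omega)$, and $y$ is an arbitrary function into a finite-dimensional subspace of $F(\Omega)$.

If $q+y=0$, then $q=\sum_{i=1}^ma_i[u_i]$ for fixed distinct points $u_i$. The coefficients $a_i$ are smooth, as one sees by applying the smooth linear functionals defined by bump functions on $\Omega$. So $\bar fq=\sum a_if(u_i)$ is a plot of $I$. Hence $I\to E$ is an induction.

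Let $r$ be a smooth linear retraction. Each line $\mathbb R(0,[u])$ is indiscrete in $E$, so $e(u)=r(0,[u])$ lies in $I_0$. By Step 1, $e$ is a plot. Moreover,
$$u\mapsto r(f(u),[u])=f(u)+e(u)$$
is a plot. So $f$ is a plot, and $I$ is indiscrete.

The last assertion of Theorem C holds because subspaces of indiscrete spaces are indiscrete. ∎

## References

- [BJ] T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
- [BL] J. Bergfalk and C. Lambie-Hanson, *Infinitary combinatorics in condensed mathematics and strong homology*, arXiv:2412.19605.
- [CW] J. D. Christensen and E. Wu, *Diffeological vector spaces*, Pacific J. Math. 303 (2019); arXiv:1703.07564.
- [D] P. Domański, *Twisted sums of Banach and nuclear spaces*, Proc. Amer. Math. Soc. 97 (1986), 237–243.
- [DSV] A. Dow, P. Simon and J. E. Vaughan, *Strong homology and the proper forcing axiom*, Proc. Amer. Math. Soc. 106 (1989), 821–828.
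- [K] N. J. Kalton, *The three space problem for locally bounded F-spaces*, Compositio Math. 37 (1978), 243–276.
- [KPR] N. J. Kalton, N. T. Peck and J. W. Roberts, *An F-space Sampler*, Cambridge University Press, 1984.
- [KM] A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.
- [Ku] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
- [MP] S. Mardešić and A. V. Prasolov, *Strong homology is not additive*, Trans. Amer. Math. Soc. 307 (1988), 725–744.
- [R] M. Ribe, *Examples for the nonlocally convex three space problem*, Proc. Amer. Math. Soc. 73 (1979), 351–355.
- [S] P. Scholze, *Lectures on Analytic Geometry*, arXiv:2605.03655.
- [T] S. Todorcevic, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.
- [W] E. Wu, *Homological algebra for diffeological vector spaces*, Homology Homotopy Appl. 17 (2015); arXiv:1406.6717.
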